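\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{inneraxiom}{Axiom}
\newenvironment{axiom}[1]{\renewcommand\theinneraxiom{#1}\inneraxiom}{\endinneraxiom}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title{When must two selves hope and prepare?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardier, Dong-Xuan and Nguyen characterize hope-and-prepare preferences, the unanimity of a maxmin and a maxmax evaluation, by six axioms. We delete their convexity axiom, allow tastes to be incomplete, and weaken their comparability axiom to a condition on six acts that holds for every intersection of two complete preorders. The resulting axioms characterize the unanimity of two invariant biseparable evaluations, and these are unique. When convexity is restored, the preference must be hope-and-prepare, apart from two explicit families. For complete tastes, a further weakening characterizes the unanimity of any number of invariant biseparable evaluations. We also show that the two-self theorem does not extend to $n$ selves for all $n$.
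\end{abstract}

\section{Introduction}

\begin{quotation}\textit{``Two souls, alas, dwell in my breast.''}\end{quotation}
\begin{flushright}Goethe, \textit{Faust}.\end{flushright}

An agent who is of two minds can be confident of a ranking only when both minds agree. \citet{BDN}, henceforth BDN, give this idea a specific form under uncertainty. A \textit{hope-and-prepare preference} ranks acts $f:S\to X$ by
\begin{equation}\label{hp}
f\succsim g\iff
\begin{cases}
\min_{p\in C}\int u(f)\,dp\ \ge\ \min_{p\in C}\int u(g)\,dp\\[3pt]
\max_{p\in D}\int u(f)\,dp\ \ge\ \max_{p\in D}\int u(g)\,dp,
\end{cases}
\end{equation}
where $C$ and $D$ are overlapping sets of priors. Their main result, Theorem 1, characterizes \eqref{hp} by completeness on constant acts, continuity, certainty independence, convexity, monotonicity and a comparability axiom of their own.\footnote{We refer to the revised version of their paper, in which the primitive is a preorder.}

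Representation \eqref{hp} makes two claims. One is that the agent has two selves. The other is that they are a pessimist and an optimist, with common tastes and overlapping beliefs. The comparability axiom of BDN does not separate these claims: it excludes, for instance, the unanimity of two Bayesians with different priors. We identify the exact content of the first claim, and show that under the other axioms it nearly implies the second.

Our main result, Theorem \ref{main}, dispenses with convexity and with completeness on constant acts. It also weakens the comparability axiom by adding premises to it. The weakened axiom holds for the unanimity of \textit{any} two complete preorders, however irregular. It is nevertheless sufficient for the representation
\begin{equation}\label{two}
f\succsim g\iff I_1(u_1\circ f)\ge I_1(u_1\circ g)\ \text{ and }\ I_2(u_2\circ f)\ge I_2(u_2\circ g),
\end{equation}
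where $u_1,u_2$ are affine and $I_1,I_2$ are monotone and constant-linear. The two evaluations are unique. It follows that the existence of two selves can be tested on six acts at a time, and six is optimal.

Theorem \ref{convex} restores convexity and lists the preferences that remain. They are the hope-and-prepare preferences, the unanimity rules of two Bayesians, and a family in which all priors lie on one line. So if tastes are complete and ambiguity is not one-dimensional, an agent with two selves must hope and prepare. The theorem of BDN is a corollary, and its completeness assumption turns out to be redundant.

It is natural to ask whether ``two'' can be replaced by any $n$. For complete tastes, Theorem \ref{many} characterizes the unanimity of an arbitrary family of evaluations of the kind in \eqref{two}. It also shows that, under the basic axioms, every unanimity rule of finitely many selves has this form. But the number of selves need not be preserved: Proposition \ref{count} gives a counterexample.

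Section \ref{lit} reviews earlier work and Section \ref{setup} gives the definitions. Section \ref{results} contains the results for two selves, Section \ref{more} those for more than two, and Section \ref{concl} concludes. The appendix contains the proofs.

\section{Related literature}\label{lit}

The closest work is that of BDN. Besides \eqref{hp}, they characterize the unanimity of two Choquet integrals, one of which lies below the other. In both results the selves share their tastes, and the same self is the more cautious one at every act. Representation \eqref{two} includes both models and imposes neither restriction. We take from BDN, and from the twofold model of \citet{E22}, the method of bracketing an act between constant acts. The convexity axiom is due to \citet{E22}.

Intersections of two orders have been studied since \citet{DM}. For characterizations of the Pareto relation of two agents, see \citet{Spr} and \citet{Can}. On an abstract domain, no test involving a bounded number of alternatives identifies these relations \citep{BFR,Kno}. The configuration that our axiom forbids is a classical one, the chevron \citep[see][]{Tro}, and the argument that two orders cannot generate it is standard. Our contribution is the converse: under the usual axioms on acts, this one obstruction is enough.

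Invariant biseparable preferences are due to \citet{GMM}. \citet{CFIL} and \citet{Xia} represent each of them by a game between an optimist and a pessimist. Unanimity among many evaluations is characterized by \citet{Bew} for expected utility, and by \citet{NR} and \citet{CHMM} for ambiguity-averse evaluations. The last paper measures the advantage of one act over another in units of constant utility, a device that we also use. Theorem \ref{many} assumes no attitude toward ambiguity. Finally, \citet{CC} describe the comparisons shared by all complete extensions of a relation that obey given invariance axioms. Their result is general and uses no topology. Ours concerns certainty independence, for which it gives a single axiom on three acts and a numerical representation.

\section{Setup and representation}\label{setup}

\subsection{Model}

We use the framework of \citet{AA}, as BDN do. The state space $S$ carries an algebra $\Sigma$, and the outcomes form a non-singleton convex subset $X$ of a real vector space. The set $\F$ of acts consists of the measurable maps $S\to X$ with finite range. Mixtures are taken state by state, and outcomes are identified with constant acts. The set $\Delta$ of finitely additive probabilities has the weak* topology.

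Throughout, $\succsim$ is a preorder on $\F$, with strict part $\succ$ and symmetric part $\sim$. We write $f\Join g$ when neither $f\succsim g$ nor $g\succsim f$.

Let $B_0(\Sigma)$ be the space of real simple measurable functions. A functional $I$ on it is \textit{monotone} if it respects the pointwise order, and \textit{constant-linear} if $I(a\varphi+b)=aI(\varphi)+b$ for $a\ge0$ and $b\in\R$. An \textit{invariant biseparable evaluation} is a map $V(f)=I(u\circ f)$, where $I$ is monotone and constant-linear and $u:X\to\R$ is affine and non-constant.

\subsection{Two-self preferences}

\begin{definition}
A preorder is a \textit{two-self preference} if it is the intersection of two complete preorders on $\F$.
\end{definition}

The two preorders are not assumed to be continuous or to satisfy any form of independence. Three special cases will appear. Say that $u_1$ and $u_2$ \textit{minimally agree} if there are outcomes $x^*,x_*$ with $u_i(x^*)>u_i(x_*)$ for $i=1,2$.

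\begin{definition}
Let $\succsim$ be the unanimity of two invariant biseparable evaluations $V_1,V_2$.
\begin{enumerate}[(a)]
\item It is \textit{hope-and-prepare} if it has the form \eqref{hp}, with $C,D\subseteq\Delta$ compact, convex and non-disjoint. It is \textit{concordant} if also $C=D$.
\item It is \textit{two-Bayesian} if $V_i(f)=\int u_i(f)\,dp_i$, where $p_1,p_2\in\Delta$ and $u_1,u_2$ minimally agree.
\item It is \textit{collinear} if there are a utility $u$ and priors $p_1,p_2,p_3,p_4$, not necessarily distinct and lying in this order on a segment, such that $V_1$ is maxmin or maxmax expected utility with $(u,\{p_1,p_2\})$, and $V_2$ is maxmin or maxmax expected utility with $(u,\{p_3,p_4\})$.
\end{enumerate}
\end{definition}

The families overlap; each contains subjective expected utility. In the third, the agent is uncertain about a single scalar parameter. One self considers low values of it and the other high values.

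\section{Representation results}\label{results}

\subsection{Characterization of two-self preferences}

We first recall the axioms of BDN, with their numbering. The letters $f,g,h,k$ range over acts and $x,y$ over outcomes.

\begin{axiom}{1}
Any two outcomes are comparable, and some outcome is strictly preferred to another.
\end{axiom}
\begin{axiom}{2}
The weights $\alpha\in[0,1]$ with $\alpha f+(1-\alpha)g\succsim h$ form a closed set, as do those with $h\succsim\alpha f+(1-\alpha)g$.
\end{axiom}
\begin{axiom}{3}
For $\alpha\in(0,1)$, the comparisons $f\succsim g$ and $\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$ are equivalent.
\end{axiom}
\begin{axiom}{4}
Every constant act has convex upper and lower contour sets.
\end{axiom}
\begin{axiom}{5}
If $f(s)\succsim g(s)$ in every state, then $f\succsim g$.
\end{axiom}
\begin{axiom}{6}
The conditions $f\Join x$, $x\succ g$, $g\Join y$ and $f\succ y$ together imply $f\succ g$.
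\end{axiom}

We drop Axiom 4 and weaken Axioms 1 and 6.

\begin{axiom}{$1'$}
There are outcomes $x^*\succ x_*$ such that, for all $x,y$, we have $(1-\alpha)x^*+\alpha x\succsim(1-\alpha)x_*+\alpha y$ for some $\alpha\in(0,1)$.
\end{axiom}

This asks for just one strict ranking of outcomes that survives small contaminations. It follows from Axioms 1--3, which give an affine utility on $X$ \citep{HM}.

\begin{axiom}{$6'$}
Suppose that $f\Join x$, $x\succ g$, $g\Join y$ and $f\succ y$. Suppose also that $h\succsim f$, $h\succsim g$, $x\succsim k\succsim y$, and that $k$ is incomparable to each of $f,g,h$. Then $f\succ g$.
\end{axiom}

To see why premises must be added, consider two risk-neutral Bayesians who give probabilities $1/3$ and $2/3$ to an event. Let $f$ pay $6$ on the event and $0$ off it, and let $g$ pay $-1$ on it and $5$ off it. They value $f$ at $(2,4)$ and $g$ at $(3,1)$. The premises of Axiom 6 hold with $x=3$ and $y=2$, yet $f\Join g$. The reason is that the self who is more optimistic about $f$ is less optimistic about $g$. The acts $h$ and $k$ in Axiom $6'$ certify that no such exchange of roles occurs.

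\begin{theorem}\label{main}
The following are equivalent for a preorder $\succsim$.
\begin{enumerate}[(i)]
\item It satisfies Axioms $1'$, 2, 3, 5 and $6'$.
\item It satisfies Axioms $1'$, 2, 3 and 5, and is a two-self preference.
\item It has the representation \eqref{two}, for invariant biseparable evaluations $V_i(f)=I_i(u_i\circ f)$ whose utilities minimally agree.
\end{enumerate}
The evaluations are unique up to their order and a positive affine transformation of each. Moreover, Axiom 6 holds if and only if they can be chosen with $u_1=u_2$ and $I_1\le I_2$.
\end{theorem}

The proof of (ii)$\Rightarrow$(i) uses only the six acts in Axiom $6'$. Thus, under Axioms $1'$, 2, 3 and 5, a preference has two selves as soon as its restriction to every six acts does. Six cannot be lowered. Every preorder on five points is the intersection of two complete preorders \citep{Hir,Can}, while Section \ref{more} gives a preference that satisfies Axioms 1--5 and is not a two-self preference.

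\subsection{Characterization of hope-and-prepare preferences}

Theorem \ref{main} leaves the ambiguity attitude of each self free. Convexity removes almost all of this freedom.

\begin{theorem}\label{convex}
A preorder satisfies Axioms $1'$, 2, 3, 4, 5 and $6'$ if and only if it is hope-and-prepare, two-Bayesian or collinear.
\end{theorem}

Under Axioms 1--5, comparisons with constant acts determine unique compact convex sets $C,D\subseteq\Delta$ through
\[
f\succsim x\iff\min_{p\in C}\int u(f)\,dp\ge u(x),\qquad
x\succsim f\iff u(x)\ge\max_{p\in D}\int u(f)\,dp
\]
(see Lemma \ref{priors}). We call the elements of $C\cup D$ the \textit{revealed priors}.

\begin{corollary}\label{cor1}
Let $\succsim$ satisfy Axioms 2--5.
\begin{enumerate}[(i)]
\item It is hope-and-prepare if and only if it satisfies Axiom 6 and $x\succ y$ for some outcomes $x,y$.
\item Suppose that Axiom 1 holds and that the revealed priors do not all lie on one line. Then being hope-and-prepare, satisfying Axiom $6'$, and being a two-self preference are equivalent.
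\end{enumerate}
\end{corollary}

Part (i) is Theorem 1 of BDN without the assumption that outcomes are comparable. Part (ii) derives the pessimist and the optimist from the number of selves alone.

\subsection{The concordant case}

BDN prove in their Theorem 2 that a hope-and-prepare preference is concordant if and only if it satisfies the next two axioms, in which $\alpha\in(0,1]$.

\begin{axiom}{7}
If $f\succsim x$, then $\alpha f+(1-\alpha)h\succsim\alpha x+(1-\alpha)h$.
\end{axiom}
\begin{axiom}{8}
If $x\succsim f$, then $\alpha x+(1-\alpha)h\succsim\alpha f+(1-\alpha)h$.
\end{axiom}

With these axioms, only one exceptional family is left.

\begin{corollary}\label{cor2}
A preorder satisfies Axioms $1'$, 2, 3, 5, $6'$, 7 and 8 if and only if it is concordant hope-and-prepare or two-Bayesian.
\end{corollary}

\section{More than two selves}\label{more}

We now assume complete tastes and place no bound on the number of selves.

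\begin{axiom}{$6''$}
If $f\succsim\alpha g+(1-\alpha)x$ and $\beta f+(1-\beta)x\succsim g$ for some $\alpha,\beta\in[0,1]$, then $f\succsim g$.
\end{axiom}

Here $f$ wins when $g$ is diluted with $x$, and it also wins when it is itself diluted with $x$. A self who ranks $x$ above $g$ is convinced by the first comparison. A self who ranks $g$ above $x$ is convinced by the second.

\begin{theorem}\label{many}
\begin{enumerate}[(i)]
\item A preorder satisfies Axioms 1, 2, 3, 5 and $6''$ if and only if there are a non-constant affine $u$ and a non-empty family $\mathcal I$ of monotone constant-linear functionals such that
\[
f\succsim g\iff I(u\circ f)\ge I(u\circ g)\ \text{ for all }I\in\mathcal I.
\]
\item If a preorder satisfies Axioms 1, 2, 3 and 5 and is the intersection of finitely many complete preorders, then it satisfies Axiom $6''$.
\end{enumerate}
\end{theorem}

Given Axioms 1, 2, 3 and 5, each of Axioms 6, $6'$ and $6''$ therefore implies the next. They characterize, in turn, two ordered evaluations, two arbitrary evaluations, and any family of evaluations.

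Axiom $6''$ does not follow from Axioms 1--5. Take two states and $X=\R$, and let $C$ consist of the priors that give each state probability at least $1/3$. Put $f\succsim g$ when $f\ge g$ pointwise or $\min_C\int f\,dp\ge\max_C\int g\,dp$. This twofold preference, augmented by dominance, satisfies Axioms 1--5. Axiom $6''$ fails for $g=(1,-2)$, $f=g/2$, $x=0$, $\alpha=1/2$ and $\beta=0$. By Theorem \ref{many}, no finite set of selves generates this preference.

Theorem \ref{main} replaces two arbitrary selves by two invariant biseparable ones. Theorem \ref{many} replaces $n$ arbitrary selves by a family of unspecified size. In general that size cannot be $n$.

\begin{proposition}\label{count}
With three states and $X=\R$, there is a preorder that satisfies Axioms 1, 2, 3 and 5, is the intersection of $77$ complete preorders, and is not the unanimity of $77$ or fewer invariant biseparable evaluations.
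\end{proposition}

\section{Conclusion}\label{concl}

Given continuity, monotonicity, certainty independence and one robust ranking of outcomes, a condition on six acts decides whether an agent has two selves. If she does, they can be taken to be invariant biseparable, and are then unique. Under convexity she hopes and prepares, unless her selves are both Bayesian or her priors lie on a line.

We have maintained certainty independence throughout, and complete tastes in Section \ref{more}. We have not determined the least $n$ for which $n$ selves can require more than $n$ invariant biseparable evaluations. It lies between $3$ and $77$.

\section*{Appendix: Proofs}
\appendix

\section{Preliminaries}

Translate $X$ so that $0\in X$. Let $E$ be the span of $X$, and $\E$ the vector space of simple measurable maps $S\to E$. A \textit{rescaling} is a map $Tf=af+x$ with $a>0$ and $x\in E$.

\begin{lemma}\label{ext}
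Every finite subset of $\E$ is sent into $\F$ by some rescaling. A preorder satisfying Axiom 3 is the restriction to $\F$ of a unique preorder on $\E$ such that $f\succsim g\iff Tf\succsim Tg$ for all rescalings $T$.
\end{lemma}

\begin{proof}
The values of finitely many elements of $\E$ lie in the span of linearly independent $x_1,\dots,x_n\in X$. The simplex with vertices $0,x_1,\dots,x_n$ lies in $X$ and has interior in that span. This proves the first claim.

Suppose that $f,g,Tf,Tg\in\F$, where $Tf=af+x$. Let $y$ be a value of $f$ and put $y'=Ty\in X$. Choose $\alpha,\alpha'\in(0,1/2]$ with $\alpha=a\alpha'$. There are $z,z'$ on the segment $[y,y']$ with $\alpha y+(1-\alpha)z=\alpha'y'+(1-\alpha')z'=(y+y')/2$. Then
\[
\alpha h+(1-\alpha)z=\alpha'Th+(1-\alpha')z'\qquad\text{for }h=f,g.
\]
Axiom 3 gives $f\succsim g\iff Tf\succsim Tg$. Since rescalings form a group, we may define the comparison of two elements of $\E$ by any rescaling that sends both into $\F$. Transitivity follows by rescaling three elements at once.
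\end{proof}

We work with this extension from now on, and call the elements of $\E$ acts. It inherits each of Axioms 1--8, $6'$ and $6''$, because each instance of these axioms involves finitely many acts and their mixtures.

For the rest of this section assume Axioms $1'$, 2, 3 and 5. Put $e=x^*-x_*$, so that $e\succ0$. \textit{We identify the number $t$ with the constant act $te$.} Then $t\succsim t'$ if and only if $t\ge t'$. Every $x\in E$ is a positive multiple of a difference of outcomes, so Axiom $1'$ gives $t\succsim x\succsim-t$ for large $t$. Hence
\[
\|f\|=\inf\{t>0:\ t\succsim f(s)\succsim-t\text{ for all }s\}
\]
is a finite seminorm. Topological notions on $\E$ refer to it. By Axiom 5,
\begin{equation}\label{sandwich}
g+t\succsim f\succsim g-t\qquad\text{whenever }t>\|f-g\|.
\end{equation}
Define
\[
\delta(f,g)=\max\{t\in\R:f\succsim g+t\},\qquad L(f)=\delta(f,0),\qquad U(f)=-\delta(0,f).
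\]
The set in braces is a non-empty half-line by Axiom 5 and \eqref{sandwich}, and is closed by Axiom 2. It is bounded above: if $t_0>\|f\|,\|g\|$ and $f\succsim g+t$, then $t_0\succsim t-t_0$. So the maximum exists, and $f\succsim g$ if and only if $\delta(f,g)\ge0$. By \eqref{sandwich}, $\delta$ is $1$-Lipschitz in each argument. For $a>0$ and $x\in E$,
\begin{equation}\label{inv}
\delta(af+x,ag+x)=a\,\delta(f,g),\qquad\delta(f+t,g+t')=\delta(f,g)+t-t'.
\end{equation}

Thus $f\succsim t$ if and only if $L(f)\ge t$, and $t\succsim f$ if and only if $t\ge U(f)$. The maps $L\le U$ are continuous and increasing for $\succsim$, and they commute with $f\mapsto af+t$ for $a\ge0$. We call $[L(f),U(f)]$ the \textit{interval} of $f$.

If Axiom 1 holds, the mixture space theorem gives a linear $u$ with $u(e)=1$ that represents $\succsim$ on $E$. Then $f\sim(u\circ f)e$ by Axiom 5. Consequently, any $J:\E\to\R$ that is increasing for $\succsim$ and commutes with the maps $f\mapsto af+t$ is an invariant biseparable evaluation with utility $u$: take $I(\varphi)=J(\varphi e)$.

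\begin{lemma}\label{priors}
Under Axiom 4, $L$ is superadditive and $U$ is subadditive. If Axiom 1 also holds, then $L(f)=\min_C\int u(f)\,dp$ and $U(f)=\max_D\int u(f)\,dp$ for unique compact convex sets $C,D\subseteq\Delta$, and $C\cap D\ne\emptyset$.
\end{lemma}

\begin{proof}
The acts $f-L(f)$ and $g-L(g)$ are weakly preferred to $0$, so their average is too. This gives $L(f+g)\ge L(f)+L(g)$. The argument for $U$ is symmetric. By \citet{GS}, a monotone, constant-linear and superadditive functional on $B_0(\Sigma)$ is the minimum of the integrals over a unique non-empty compact convex subset of $\Delta$. Apply this to $\varphi\mapsto L(\varphi e)$ and $\varphi\mapsto-U(-\varphi e)$. If $C$ and $D$ were disjoint, a simple function would strictly separate them, contradicting $L\le U$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Sufficiency.} Assume (iii). Monotone constant-linear functionals are Lipschitz for the supremum norm, which gives Axiom 2. Constant-linearity gives Axiom 3, monotonicity gives Axiom 5, and minimal agreement gives Axiom $1'$. So (ii) holds.

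Now let $\succsim$ be the intersection of complete preorders $\succsim_1$ and $\succsim_2$. Two acts are incomparable exactly when these preorders rank them strictly and in opposite ways. It follows that
\begin{quote}
$(*)$ two comparable acts that are both incomparable to a third lie on the same side of it for $\succ_1$.
\end{quote}
Indeed, if $f,f'\Join g$ and $f\succ_1g\succ_1f'$, then $f'\succ_2g\succ_2f$, and so $f\Join f'$.

Take acts satisfying the premises of Axiom $6'$, and label the preorders so that $h\succ_1k$. By $(*)$, $f\succ_1k$ and $g\succ_1k$. Applying $(*)$ to $k,x$ and the third act $f$ gives $f\succ_1x\succsim_1g$. Applying it to $k,y$ and the third act $g$ gives $g\succ_1y$, and hence $f\succsim_2y\succ_2g$. Thus $f\succ g$, and (ii) implies (i).

\medskip\noindent\textbf{Necessity.} Assume (i). Write $f\sqsupseteq g$ if $L(f)\ge L(g)$ and $U(f)\ge U(g)$. Note that $f\succsim g$ implies $f\sqsupseteq g$. We first prove a local converse. We then use it to sort acts into at most two types, according to which self is the more cautious about them.

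\begin{step}\label{local}
If $h\succsim f$, $h\succsim g$, $L(h)<U(g)$ and $f\sqsupseteq g$, then $f\succsim g$.
\end{step}

Let $0<\varepsilon<U(g)-L(h)$ and $g'=g-\varepsilon$. Put $y=L(f)$ and $x=U(g')$, and choose a number $k\in(L(h),x)$. Then
\[
L(g')<y=L(f)\le L(h)<k<x=U(g')<U(f)\le U(h).
\]
These inequalities, with $h\succsim f$ and $h\succsim g'$, give all the premises of Axiom $6'$ for $f$ and $g'$. So $f\succ g-\varepsilon$. Letting $\varepsilon\to0$ gives $f\succsim g$.

\medskip
Let $N=\{f:L(f)<U(f)\}$, an open set. For $f\in N$, let $O_f$ be the open ball with center $f$ and radius $r=(U(f)-L(f))/2$. Every $g\in O_f$ satisfies $f+r\succsim g$ and $U(g)>U(f)-r=L(f+r)$. By Step \ref{local},
\begin{equation}\label{ball}
\succsim\text{ and }\sqsupseteq\text{ coincide on }O_f.
\end{equation}
A \textit{copy} of $f\in N$ is an act $af+t$ with $a>0$ and $t\in\R$. For each non-degenerate compact interval, $f$ has exactly one copy with that interval. Let $\hat f$ be the copy with interval $[0,1]$. Say that $f,g\in N$ have the same \textit{type} if $\hat f\sim\hat g$. This is an equivalence relation on $N$.

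\begin{step}\label{types}
Each type is open. If $f,g\in N$ have the same type, then $f\succsim g$ if and only if $f\sqsupseteq g$. If they have different types, then $f\succsim g$ if and only if $L(f)\ge U(g)$.
\end{step}

The map $g\mapsto\hat g$ is continuous on $N$. For $g$ near $f$ we therefore have $\hat g\in O_{\hat f}$, and \eqref{ball} gives $\hat g\sim\hat f$. So types are open.

Let $g$ be a copy of $f$ with $f\sqsupseteq g$. The segment from $g$ to $f$ consists of copies of $f$, and $L$ and $U$ are affine and non-decreasing along it. By compactness it can be subdivided so that any two consecutive points lie in a common ball $O_h$. Then \eqref{ball} and transitivity give $f\succsim g$. Any act of the same type as $f$ is indifferent to the copy of $f$ with the same interval, so the second claim follows.

For the third, $L(f)\ge U(g)$ always implies $f\succsim g$. Suppose that $f\succsim g$ and $L(f)<U(g)$. Let $g'$ be the copy of $f$ with the interval of $g$. By the second claim, $f\succsim g'$. Step \ref{local} with $h=f$ applies to both $(g,g')$ and $(g',g)$. Thus $g\sim g'$, and $f$ and $g$ have the same type.

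\begin{step}
There are at most two types.
\end{step}

Suppose there are three. Choose $g$ of the first type with interval $[0,2]$, and $k$ of the second with interval $[1,3]$. Choose $f$ and $h$ of the third type with intervals $[1,4]$ and $[2,4]$. Put $x=3$ and $y=1$. By Step \ref{types}, all the premises of Axiom $6'$ hold. But $f\succsim g$ fails, since the types differ and $L(f)<U(g)$. This is a contradiction.

\medskip
Denote the types by $N_1$ and $N_2$, taking $N_2=\emptyset$ and $N_1=N$ if there are fewer than two. Define
\begin{equation}\label{defV}
(V_1,V_2)=(U,L)\ \text{ on }N_2,\qquad(V_1,V_2)=(L,U)\ \text{ elsewhere}.
\end{equation}

\begin{step}
The maps $V_i$ are continuous and commute with $f\mapsto af+t$ for $a\ge0$. Moreover, $f\succsim g$ if and only if $V_i(f)\ge V_i(g)$ for $i=1,2$.
\end{step}

Continuity holds on $N$ because types are open. At any other point it follows from $L\le V_i\le U$, since $L$ and $U$ agree there. The commutation holds because copies have the same type.

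For acts of the same type, the representation is part of Step \ref{types}. For acts of different types, the two inequalities read $L(f)\ge U(g)$ and $U(f)\ge L(g)$. The first implies the second, so Step \ref{types} applies again. Finally, an act outside $N$ is indifferent to a number, and comparisons with numbers are decided by $L=\min(V_1,V_2)$ and $U=\max(V_1,V_2)$.

\begin{step}\label{linear}
Each $V_i$ is an invariant biseparable evaluation.
\end{step}

We now have $\delta(f,g)=\min_i\,(V_i(f)-V_i(g))$. With $M=V_1+V_2$ and $W=V_1-V_2$, this gives
\begin{equation}\label{MW}
M(f)-M(g)=\delta(f,g)-\delta(g,f),\qquad|W(f)-W(g)|=-\delta(f,g)-\delta(g,f).
\end{equation}
Fix $f\in\E$ and $x\in E$. By \eqref{inv} and \eqref{MW}, $M(f+x)-M(x)=M(f)$. For the same reason, the continuous function $\lambda\mapsto W(f+\lambda x)-W(\lambda x)$ has constant absolute value, so it equals $W(f)$ for all $\lambda$. Hence
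\begin{equation}\label{add}
V_i(f+x)=V_i(f)+V_i(x).
\end{equation}
The restriction $u_i$ of $V_i$ to $E$ is therefore linear. Since $u_1(e)=u_2(e)=1$, the utilities minimally agree, and they are either equal or linearly independent.

Suppose that $u_1\circ f\ge u_1\circ g$. There is $x\in E$ with $u_1(x)=0$ and $u_2\circ(f+x)\ge u_2\circ g$: take $x=0$ if the utilities are equal, and use their independence otherwise. Axiom 5 gives $f+x\succsim g$, so $V_1(f)\ge V_1(g)$ by \eqref{add}. It follows that $I_1(\varphi)=V_1(\varphi e)$ is monotone and constant-linear, and that $V_1(f)=I_1(u_1\circ f)$. The same holds for $V_2$. This proves (iii).

\medskip\noindent\textbf{Uniqueness.} Let $V_1',V_2'$ be another representation. Extending their utilities affinely to $E$ gives a representation on $\E$. Each utility is non-constant and increasing for $\succsim$, and every $x\in E$ lies between two multiples of $e$. So $V_i'(e)>V_i'(0)$, and we may normalize these values to $1$ and $0$. Then \eqref{MW} holds for the corresponding $M'$ and $W'$. This gives $M'=M$ and, by squaring, $W'(f)W'(g)=W(f)W(g)$ for all $f,g$. Hence $W'=W$ or $W'=-W$, as required.

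\medskip\noindent\textbf{Axiom 6.} Assume Axiom 6, and let $f,g\in N$ and $\varepsilon\in(0,1)$. The axiom applies to $\hat f$ and $\hat g-\varepsilon$, with $x=1-\varepsilon$ and $y=0$. Letting $\varepsilon\to0$ gives $\hat f\succsim\hat g$, and by symmetry $\hat f\sim\hat g$. So there is at most one type, and $V_1\le V_2$. The linear maps $u_1\le u_2$ must be equal, and $I_1\le I_2$.

Conversely, let $u_1=u_2=u$ and $I_1\le I_2$. The premises of Axiom 6 give $V_1(f)\ge u(y)>V_1(g)$ and $V_2(f)>u(x)\ge V_2(g)$, so $f\succ g$.\qed

\section{Proofs of Theorem \ref{convex} and its corollaries}

\noindent\textbf{Sufficiency.} By Theorem \ref{main}, only Axiom 4 needs checking. It is clear for two-Bayesian preferences. When the utility is common, it suffices that $\min(V_1,V_2)$ be concave and $\max(V_1,V_2)$ convex. For hope-and-prepare preferences this holds because $V_1\le V_2$.

In the collinear case put $m(f)=\int u(f)\,d(p_4-p_1)$. Each $V_i$ is expected utility under a prior $q_i^+$ on $\{m\ge0\}$ and under a prior $q_i^-$ on $\{m\le0\}$, where $q_1^\pm\in\{p_1,p_2\}$ and $q_2^\pm\in\{p_3,p_4\}$. By the order of the four priors, $\min(V_1,V_2)$ is maxmin expected utility over $\{q_1^+,q_2^-\}$. Likewise, $\max(V_1,V_2)$ is maxmax expected utility over $\{q_1^-,q_2^+\}$.

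\medskip\noindent\textbf{Necessity.} We keep the notation of the previous proof. If there is at most one type, then $(V_1,V_2)=(L,U)$ and $u_1=u_2$. So Axiom 1 holds, and Lemma \ref{priors} shows that $\succsim$ is hope-and-prepare.

Suppose there are two types. By Lemma \ref{priors}, $U-L$ is sublinear and non-negative, so its zero set $Z=\E\setminus N$ is a convex cone. Since types are open, any segment joining acts of different types meets $Z$.

We claim that $Z$ is a hyperplane. Suppose first that $z\in Z$ and $-z\in N$. For any $f\in N$, the segment from $f$ to $-z$ avoids $Z$, since $\alpha f-(1-\alpha)z\in Z$ with $\alpha>0$ would give $f\in Z$. Then all of $N$ has the type of $-z$, a contradiction. So $Z$ is a subspace. Next, for $f\in N_1$ and $g\in N_2$ the segment $[f,g]$ meets $Z$, so $f$ and $g$ are negative multiples of each other modulo $Z$. There is therefore a linear functional $m$ with
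\[
Z=\{m=0\},\qquad N_1=\{m>0\},\qquad N_2=\{m<0\}.
\]
On $Z$ the map $L=U$ is both superlinear and sublinear, hence linear.

\smallskip\textit{Case 1: $u_1\ne u_2$.} Choose $x\in E$ with $u_1(x)\ne u_2(x)$, so that $x\notin Z$. Every act is uniquely of the form $z+\lambda x$ with $z\in Z$, and $V_i(z+\lambda x)=L(z)+\lambda u_i(x)$ by \eqref{add}. Thus $I_i$ is linear. Being monotone with $I_i(1)=1$, it is the integral with respect to some $p_i\in\Delta$. The preference is two-Bayesian.

\smallskip\textit{Case 2: $u_1=u_2=u$.} Take $C$ and $D$ from Lemma \ref{priors}, and fix $p_0\in C\cap D$. For $p\in C\cup D$ and $z\in Z$, applying the lemma to $z$ and $-z$ gives $\int u(z)\,dp=L(z)$. Hence there is a number $\theta(p)$ with
\[
\int u(f)\,dp=\int u(f)\,dp_0+\theta(p)\,m(f)\qquad\text{for all }f.
\]
So $C$ and $D$ are segments of one line. Their parameter intervals $[c_1,c_2]$ and $[d_1,d_2]$ both contain $0$.

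By \eqref{defV}, $V_1$ is expected utility with parameter $c_1$ on $\{m\ge0\}$ and $d_1$ on $\{m\le0\}$. It is the minimum of these two expectations if $c_1\le d_1$, and their maximum otherwise. Likewise $V_2$ uses $d_2$ on $\{m\ge0\}$ and $c_2$ on $\{m\le0\}$, and is the minimum or the maximum of those two. Since $c_1,d_1\le0\le c_2,d_2$, the preference is collinear.\qed

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) A hope-and-prepare preference has the stated properties by Theorem \ref{main}. Conversely, assume them. In the extension of Lemma \ref{ext} there is $e\in E$ with $e\succ0$. Suppose that $z\Join0$ for some $z\in E$. For $\varepsilon>0$, Axiom 6 applies to $(f,g,x,y)=(z,-\varepsilon e,0,z-\varepsilon e)$ and gives $z\succ-\varepsilon e$. Axiom 2 then gives $z\succsim0$, a contradiction. So Axiom 1 holds, and with it Axiom $1'$. Axiom 6 implies Axiom $6'$ and allows at most one type. Hence $\succsim$ is hope-and-prepare.

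(ii) By Theorem \ref{main}, it suffices to show that Axiom $6'$ yields a hope-and-prepare preference. Axiom 1 excludes Case 1, and the assumption on revealed priors excludes Case 2. So there is at most one type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Two-Bayesian preferences satisfy Axioms 7 and 8 by linearity, and concordant ones by Theorem 2 of BDN. Conversely, assume the axioms. If $f,g\succsim x$, then Axioms 7 and 3 give $\alpha f+(1-\alpha)g\succsim\alpha x+(1-\alpha)g\succsim x$. With the symmetric argument, this proves Axiom 4.

Apply Axioms 7 and 8 with $x=0$, $\alpha=1/2$ and $h=-f$. They show that $f\succsim0$ if and only if $0\succsim-f$, so $L(f)=-U(-f)$. Hence $C=D$ whenever $u_1=u_2$. With at most one type, the preference is concordant. In Case 2 we get $c_1=d_1$ and $c_2=d_2$, so the preference is two-Bayesian, as it is in Case 1.
\end{proof}

\section{Proof of Theorem \ref{many}}

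\noindent(i) \textbf{Sufficiency.} Axioms 1, 2, 3 and 5 are immediate. For Axiom $6''$, let $V$ be one of the evaluations, normalized so that $V(x)=0$. The premises give $V(f)\ge\alpha V(g)$ and $\beta V(f)\ge V(g)$. If $V(g)\le0$, the first inequality gives $V(f)\ge V(g)$. If $V(g)>0$, the second does.

\medskip\noindent\textbf{Necessity.} Let $\mathcal I$ consist of all monotone constant-linear $I$ for which $I(u\circ\,\cdot\,)$ is increasing for $\succsim$. Suppose that $f_0\succsim g$ fails. We must find a member of $\mathcal I$ that strictly prefers $g$ to $f_0$. Choose $\varepsilon>0$ so that $f=f_0+\varepsilon$ still satisfies $\delta(f,g)<0$, and put
\begin{align*}
T_1&=\{t\in\R:f\succsim\alpha g+(1-\alpha)t\text{ for some }\alpha\in[0,1]\},\\
T_2&=\{t\in\R:\beta f+(1-\beta)t\succsim g\text{ for some }\beta\in[0,1]\}.
\end{align*}
These sets contain $L(f)$ and $U(g)$, respectively. They are closed, since $\delta$ is continuous and $[0,1]$ is compact. They are disjoint by Axiom $6''$. As $\R$ is connected, some $t$ lies in neither. Subtracting it from $f_0$, $f$ and $g$, we may assume $t=0$.

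Then $\delta(f,ag)<0$ for all $a\ge0$: use $T_1$ for $a\le1$, and $T_2$ with $\beta=1/a$ for $a>1$. Taking $\beta=0$ shows that $U(g)>0$. Define
\[
J(h)=\sup_{a\ge0}\delta(h,ag).
\]
The choice $a=0$ gives $J\ge L$. If $h\succsim ag+t$, then $U(h)\ge aU(g)+t\ge t$, so $J\le U$. The map $J$ is increasing for $\succsim$. By \eqref{inv} and these bounds, it commutes with $h\mapsto ah+t$ for $a\ge0$. So it corresponds to a member of $\mathcal I$. Finally, $J(f_0)<J(f)\le0\le J(g)$.

\medskip\noindent(ii) Let $\succsim$ be the intersection of $n$ complete preorders on $\F$. We claim that, for all $f,g\in\E$, the continuous function $\Phi(a)=\delta(f,ag)$ is concave on $[0,\infty)$.

Otherwise $\Phi$ falls strictly below its chord $\ell$ somewhere in an interval $[a_1,a_2]$. Put $q(a)=\ell(a)+c(a-a_1)(a-a_2)$. For small $c>0$, the minimum of $\Phi-q$ on $[a_1,a_2]$ is negative, so it is attained at an interior point $a_0>0$. With $\gamma=q'(a_0)$,
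\[
\Phi(a)\ge\Phi(a_0)+\gamma(a-a_0)+c(a-a_0)^2\qquad\text{on }[a_1,a_2].
\]
Put $f'=f-\Phi(a_0)+\gamma a_0$ and $g'=a_0(g+\gamma)$. By \eqref{inv}, $\delta(f',g')=0$, and $\delta(f',\lambda g')\ge ca_0^2(\lambda-1)^2$ for $\lambda$ near $1$.

Choose distinct $\lambda_0,\dots,\lambda_n$ close to $1$. Then $\delta(\lambda_if',\lambda_jg')$ is zero for $i=j$ and positive for $i\ne j$. For small $\varepsilon>0$, the acts $f_i=\lambda_if'$ and $g_i=\lambda_ig'+\varepsilon$ therefore satisfy $f_i\succsim g_j$ if and only if $i\ne j$. Rescale them into $\F$. We finish with the counting argument of \citet{DM}. For each $i$, one of the $n$ preorders strictly prefers $g_i$ to $f_i$. So one of them, $\succsim^*$, does this for two indices $i\ne j$. Then $g_i\succ^*f_i\succsim^*g_j\succ^*f_j\succsim^*g_i$, which is impossible. The claim follows.

Now assume the premises of Axiom $6''$, translated so that $x=0$. Then $\Phi(\alpha)\ge0$. If $\beta>0$, then also $\Phi(1/\beta)\ge0$, and concavity gives $\Phi(1)\ge0$. If $\beta=0$, then $0\succsim ag$ for all $a\ge0$, so $\Phi\ge L(f)$. A concave function on $[0,\infty)$ that is bounded below is non-decreasing, so again $\Phi(1)\ge0$. In both cases $f\succsim g$.\qed

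\section{Proof of Proposition \ref{count}}

The example exploits the fact that an arbitrary self can behave differently at different scales, while an invariant biseparable one cannot.

\medskip\noindent\textbf{The preference.} Let $S=\mathbb Z/3\mathbb Z$. For $f\in\R^S$, let $b(f)$ be the mean of its three values, and put
\[
a_j(f)=\tfrac19\max\Bigl\{0,\ f(j)-\max_{l\ne j}f(l)\Bigr\},\qquad J_v=b+\sum_jv_ja_j\quad\text{for }v\in[0,1]^S.
\]
Each $J_v$ is constant-linear. It is monotone, because raising one value of $f$ by $t$ raises $b$ by $t/3$ and lowers each $a_j$ by at most $t/9$. At most one $a_j(f)$ is positive. Say that $f$ has \textit{coordinates} $(j,a,b)$ if $b(f)=b$, $a_j(f)=a$, and $a_l(f)=0$ for $l\ne j$. Then $J_v(f)=b+av_j$. Every act has coordinates, and all triples with $a\ge0$ occur.

Let $\psi$ be a concave piecewise linear function on $[0,\infty)$ with $\psi(0)=0$ and slopes in $[31,32]$. Let it have exactly $26$ kinks $\sigma_1,\dots,\sigma_{26}$, all in $(2^{-34},2^{-33})$. Then $2^{-33}<\psi(\sigma_m)<2^{-28}$. Define
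\[
P=\{v\in[0,1]^S:\ v_{j+1}\le\psi(v_j)\text{ and }v_{j+2}\le512\,v_j\text{ for all }j\},
\]
and let $\succsim$ be the unanimity of the $J_v$ for $v\in P$. It satisfies Axioms 1, 2, 3 and 5. With $e=1$, we have $\delta(f,g)=\min_{v\in P}(J_v(f)-J_v(g))$.

For $t\in[0,1]$, let $v(j,t)$ have entries $t$, $\min\{1,\psi(t)\}$ and $\min\{1,512t\}$ in positions $j$, $j+1$ and $j+2$. It belongs to $P$, since these entries are non-decreasing and $31^2>512$. It is the pointwise largest element of $P$ with $v_j=t$. So if $f$ has coordinates $(j,a,b)$, then $\delta(f,g)$ is the minimum over $t$ of the convex piecewise linear function
\begin{equation}\label{pl}
t\mapsto J_{v(j,t)}(f)-J_{v(j,t)}(g).
\end{equation}

\medskip\noindent\textbf{At least $78$ evaluations are needed.} Suppose that finitely many invariant biseparable evaluations represent $\succsim$. Their utilities are increasing, so we may normalize them to the identity. Then $\delta(f,g)$ is the minimum of $V(f)-V(g)$ over the family. Acts with the same coordinates are indifferent. By constant-linearity, each $V$ therefore takes the value $b+av_j$ at $(j,a,b)$, for some $v\in\R^S$.

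Fix $j$ and $m$, and let $a$ lie strictly between the two slopes of $\psi$ at $\sigma_m$. Compare acts with coordinates $(j,a,0)$ and $(j+1,1,0)$. By \eqref{pl}, the minimum of $av_j-v_{j+1}$ over the family is $a\sigma_m-\psi(\sigma_m)$. Some member attains it for two values of $a$, and so has $(v_j,v_{j+1})=(\sigma_m,\psi(\sigma_m))$. No member does this for two different pairs $(j,m)$, since any two states are consecutive and no $\psi(\sigma_m)$ is a kink. The family thus has at least $3\cdot26=78$ members.

\medskip\noindent\textbf{Seventy-seven complete preorders suffice.} We need preorders containing $\succsim$ such that, whenever $\delta(f,g)<0$, one of them strictly prefers $g$ to $f$. Begin with the $12$ preorders given by $J_{v(j,t)}$ for $t\in\{0,2^{-9},\psi^{-1}(1),1\}$. If none of them prefers $g$, then \eqref{pl} is minimized at a kink $\sigma_m$. In that case $f$ and $g$ have coordinates $(j,a,b)$ and $(j+1,a',b')$, with
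\[
a'>0,\qquad31\le a/a'\le32,\qquad J_{v(j,\sigma_m)}(f)<J_{v(j,\sigma_m)}(g).
\]
Call any such $(f,g)$ a $(j,m)$\textit{-pair}.

Divide the indices $m$ into $13$ couples. Fix a couple $\{m_0,m_1\}$ and $r\in\{0,\dots,4\}$, and put $w_i=2^{10i+12r}$ for $i\in\mathbb Z$. Let $\mathcal W_i$ be the set of $(j,m)$-pairs with
\[
j=i\bmod3,\qquad m=m_{i\bmod2},\qquad w_i\le a\le2^{12}w_i.
\]
For given $(j,m)$, the index $i$ runs through a residue class modulo $6$, so the five values of $r$ cover all $a>0$. It remains to handle $\bigcup_i\mathcal W_i$ with one preorder. The total is then $12+13\cdot5=77$.

With $j$ and $m$ determined by $i$ as above, put $H_i=J_{v(j,\sigma_m)}+2^{-16}w_i$. Since $\sigma_m,\psi(\sigma_m)<2^{-28}$, either member $h$ of a pair in $\mathcal W_i$ satisfies
\begin{equation}\label{bounds}
2^{-16}w_i\le H_i(h)-b(h)\le2^{-15}w_i.
\end{equation}
Let $f$ be the first member of a pair in $\mathcal W_i$, and $g$ the second member of a pair in $\mathcal W_l$. We claim that
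\begin{equation}\label{pot}
f\succsim g\quad\text{implies}\quad H_i(f)\ge H_l(g).
\end{equation}
For $l=i$ this is immediate. For $l<i$ it follows from \eqref{bounds}, since $0\in P$ gives $b(f)\ge b(g)$.

For $l>i$, use $v=v(i,2^{-9})$, reading states modulo $3$. All its entries are at least $2^{-9}$, and $v_{i+2}=1$. From $J_v(f)\ge J_v(g)$ we obtain
\[
b(f)-b(g)\ge2^{-5}w_l\,v_{l+1}-2^3w_i.
\]
The right side equals $(2^{-5}-2^{-7})w_l$ if $l=i+1$, and is at least $(2^{-14}-2^{-17})w_l$ if $l\ge i+2$. In both cases it exceeds $2^{-15}w_l$, so \eqref{bounds} gives \eqref{pot}.

Finally, define $H:\F\to[-\infty,\infty]$ by
\[
H(h)=\sup\{H_l(g):\ l\in\mathbb Z,\ g\text{ is the second member of a pair in }\mathcal W_l,\ h\succsim g\}.
\]
This map is increasing for $\succsim$, so it represents a complete preorder containing $\succsim$. For $(f,g)\in\mathcal W_i$, \eqref{pot} gives $H(f)\le H_i(f)<H_i(g)\le H(g)$.\qed

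\end{document}
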